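\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\mz}{\mathbf{z}}
\newcommand{\mo}{\mathbf{0}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\Bus}{\mathcal{B}^{\theta}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}[1]{\mathbf{1}\{#1\}}

\title{\bf A martingale proof of the Busemann limits\\ for the O'Connell-Yor polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
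\maketitle

\begin{abstract}
We give a short proof of the theorem of Alberts, Rassoul-Agha and Simper that, for each fixed asymptotic velocity, ratios of point-to-point partition functions of the O'Connell-Yor polymer converge almost surely and the quenched path measures have an infinite length limit. We place a stationary Brownian boundary on a distant level and average it out. This produces a bounded martingale whose limit traps the point-to-point ratios. The proof needs no shape theorem, dual environment or tightness estimate, and it relies only on textbook results.
\end{abstract}

\section{Introduction}

The O'Connell-Yor polymer \cite{OY} is a basic solvable model in the Kardar-Parisi-Zhang (KPZ) universality class. Its paths climb through the integers in continuous time, and on each level they collect the increment of an independent Brownian motion. The Gibbs measures on paths of different lengths are not consistent, so an infinite polymer has to be obtained as a limit. The jump rates of a finite polymer are ratios of partition functions, and the main question is whether these ratios converge as the endpoint recedes with a fixed velocity. The logarithms of the limits are called \emph{Busemann functions}.

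Alberts, Rassoul-Agha and Simper \cite[Theorem 2.5]{ARS} proved that the ratios and the path measures converge almost surely. In this paper we prove their theorem by a shorter route. Let $f_n(t)\in[0,1]$ be the share that one of two suitably ordered starting points has in the sum of their partition functions to $(n,t)$. This is a monotone function of $t$. Let $F_n^\lambda$ be the same share when the endpoint is free and is weighted by the exponential of an independent Brownian motion with drift $-\lambda$. Then $F_n^\lambda$ is an average of $f_n$, concentrated near one velocity determined by $\lambda$. The key observation is that \emph{the conditional expectation of $F_n^\lambda$ given the environment is a bounded martingale in $n$}. Its limit bounds $f_n$ from above at smaller velocities and from below at larger ones. Since the mean of the limit is continuous in $\lambda$, the two bounds meet.

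The proof in \cite{ARS}, which is the only one we know for this model, adapts the method of \cite{GRSY}; see \cite{Sep} for an exposition on the lattice. It builds a stationary solution in a dual environment, compares partition functions through four inequalities proved by a joint induction, and returns to the original environment by stochastic domination. It locates the endpoint by a shape theorem that rests on \cite{MO,HMO}, and it ends with a separate tightness estimate. The more general constructions in \cite{JR,JRS22}, for lattice polymers and the KPZ equation, use weak limits on an extended space together with shape theorems. Here the martingale takes the place of the dual environment and the stochastic domination. One monotonicity statement replaces the comparison inequalities, a Chernoff bound replaces the shape theorem, and Scheff\'e's lemma replaces tightness.

Several ideas are borrowed. Squeezing between two nearby stationary models is the strategy of \cite{GRSY,ARS}. The monotonicity is a case of total positivity \cite{KM}, and tilting the boundary drift to locate the endpoint comes from \cite[Section 4]{SV}. Convergence of polymer measures in total variation appears for other models in \cite{BL,JRS22}. The martingale is of the kind classically used to construct the sample measures of a random dynamical system \cite{LeJan,LY}; see \cite{BK} for that theory in the Hamilton-Jacobi setting. We have not seen it used to prove Busemann limits. It differs from the backward martingale of \cite{JR,JRS26}, which runs along a polymer path in a fixed environment.

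Section \ref{sec:model} states the theorem and derives what we need about the stationary boundary, including a proof of the Burke property. Section \ref{sec:proof} proves the theorem. We do not discuss the zero temperature model.

\bigskip
\noindent\textbf{Notation.} The \emph{level} of $(m,s)\in\Z\times\R$ is $m$, and $\mo=(0,0)$. Increments are written $f(s,t)=f(t)-f(s)$ for all real $s,t$. Brownian motions are two-sided, vanish at $0$, and are standard unless stated otherwise. The digamma and trigamma functions are $\Psi_0=\Gamma'/\Gamma$ and $\Psi_1=\Psi_0'$. The latter is a decreasing bijection of $(0,\infty)$.

\section{The Model and the Main Result}\label{sec:model}

The environment is a family $\mB=(B_k)_{k\in\Z}$ of independent Brownian motions. A path is c\`adl\`ag and is described by the times $\tau_k$ at which it jumps from $k$ to $k+1$.

\begin{definition}
For $m<n$ and $s<t$ let
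\[
Z_{(m,s),(n,t)}=\int_{s=s_{m-1}<s_m<\dots<s_n=t}\exp\Bigl\{\sum_{k=m}^nB_k(s_{k-1},s_k)\Bigr\}\,ds_m\cdots ds_{n-1}.
\]
Set $Z_{(m,s),(m,t)}=e^{B_m(s,t)}$ for $s\le t$, and $Z_{(m,s),(n,t)}=0$ in all remaining cases. Under the quenched measure $Q^{\mB}_{(m,s),(n,t)}$, the density of $(\tau_m,\dots,\tau_{n-1})$ is the above integrand divided by $Z_{(m,s),(n,t)}$. The path $X$ starts at $X(s)=m$ and stays on level $n$ after its last jump.
\end{definition}

Splitting at the first or the last jump gives, for $m<n$,
\begin{align}
Z_{(m,s),(n,t)}&=\int_s^\infty e^{B_m(s,u)}Z_{(m+1,u),(n,t)}\,du\label{first}\\
&=\int_{-\infty}^t Z_{(m,s),(n-1,u)}\,e^{B_n(u,t)}\,du.\label{last}
\end{align}

\begin{theorem}\label{thm:main}
Fix $\theta>0$.
\begin{enumerate}
\item[\rm(a)] There is a random continuous function $\Bus:(\Z\times\R)^2\to\R$, determined by $\mB$, such that with probability one
\[
\lim_{n\to\infty}\frac{Z_{\mx,(n,t_n)}}{Z_{\my,(n,t_n)}}=e^{\Bus(\mx,\my)}
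\]
for all $\mx,\my\in\Z\times\R$ and all sequences with $t_n/n\to\theta$.
\item[\rm(b)] Fix $\mx=(m,s)$. With probability one, for all such sequences, $Q^{\mB}_{\mx,(n,t_n)}$ converges weakly on the Skorohod space $\mathcal D[s,\infty)$, and in total variation on every bounded time interval. The limit $Q^\theta_{\mx}$ is the law of the Markov chain that starts at $X(s)=m$ and jumps from $k$ to $k+1$ at time $u$ with rate
\[
e^{-\Bus((k,u),(k+1,u))}.
\]
Moreover, $\tau_k/k\to\theta$ almost surely under $Q^\theta_{\mx}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.5]{ARS}. The law of $\Bus$ is identified in Remark \ref{rk:law}.

\subsection{The Burke Property}

The next lemma is the only place where solvability enters. It is due to O'Connell and Yor \cite[Theorem 5]{OY}, building on \cite{Duf,MY}. To keep the paper self-contained we include the reversibility argument, which goes back to \cite{HW,OY}. Another proof of the Brownian part is in \cite{RSZZ}.

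We use a standard fact about one-dimensional diffusions (\cite[Chapter II]{BS}, \cite[Section 4.11]{IM}). If $V$ is smooth and $e^{-V}$ is integrable on $\R$, then the diffusion $dY=\sqrt2\,dw-V'(Y)\,dt$ has exactly one invariant probability measure. Its density is proportional to $e^{-V}$, and the stationary process is reversible.

\begin{lemma}\label{lem:burke}
Let $B$ and $g$ be independent Brownian motions and let $\lambda>0$. Define $\gamma>0$ and a function $\tilde g$ with $\tilde g(0)=0$ by
\[
\int_t^\infty e^{B(t,u)+g(u)-\lambda u}\,du=\gamma^{-1}e^{\tilde g(t)-\lambda t},\qquad t\in\R.
\]
Then $\tilde g$ is a Brownian motion, $\gamma\sim\operatorname{Gamma}(\lambda,1)$, and $\gamma$ is independent of $(\tilde g(t))_{t\ge0}$.
\end{lemma}

\begin{proof}
The processes $\xi(t)=g(t)+B(t)-\lambda t$ and $\eta(t)=g(t)-B(t)-\lambda t$ are independent Brownian motions with variance parameter $2$ and drift $-\lambda$. Consider the stationary process
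\[
\rho(t)=-\log\int_t^\infty e^{\xi(t,u)}\,du.
\]
The integral in the lemma equals $e^{g(t)-\lambda t-\rho(t)}$. Hence $\gamma=e^{\rho(0)}$ and $\tilde g(t)-\lambda t=\frac12(\tilde\xi(t)+\eta(t))$, where $\tilde\xi(t)=\xi(t)-2\rho(0,t)$. The function $\xi(t)-\rho(t)=\log\int_t^\infty e^{\xi(u)}du$ has derivative $-e^{\rho(t)}$, so
\begin{equation}\label{xi}
\xi(t)=\rho(0,t)-\int_0^te^{\rho(u)}\,du,\qquad \tilde\xi(t)=-\rho(0,t)-\int_0^te^{\rho(u)}\,du.
\end{equation}
By the first identity, $Y(t)=\rho(-t)$ solves $dY=\sqrt2\,dw+(\lambda-e^Y)\,dt$ with $\sqrt2\,w(t)=g(-t)+B(-t)$. Also $Y(t)$ depends only on the increments of $w$ before time $t$. Thus $Y$ is the stationary diffusion with $V(r)=e^r-\lambda r$. It follows that $\gamma\sim\operatorname{Gamma}(\lambda,1)$ and that $\rho$ has the same law as its time reversal.

Reversing $\rho$ in \eqref{xi} turns $-\xi(-t)$ into $\tilde\xi(t)$. Therefore $(\rho(0),\tilde\xi)$ has the law of $(\rho(0),-\xi(-\,\cdot))$. The process $-\xi(-\,\cdot)$ has the law of $\xi$, and its restriction to $[0,\infty)$ is independent of $\rho(0)$, which is a function of $(\xi(u))_{u\ge0}$. The same is then true of $\tilde\xi$. Since $\eta$ is independent of $(\rho(0),\tilde\xi)$, the claims about $\tilde g$ follow.
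\end{proof}

\subsection{Partition Functions with a Stationary Boundary}

Let $g$ be a Brownian motion independent of $\mB$. The same $g$ is used for every $n$ and $\lambda$ below.

\begin{definition}
For $\lambda>0$ and $\mx$ of level at most $n$, let
\[
W_n^\lambda(\mx)=\int_{\R}Z_{\mx,(n,t)}\,e^{g(t)-\lambda t}\,dt,\qquad
\pi^\lambda_{n,\mx}(dt)=\frac{Z_{\mx,(n,t)}\,e^{g(t)-\lambda t}}{W_n^\lambda(\mx)}\,dt.
\]
On level $n+1$ set $W_n^\lambda(n+1,t)=e^{g(t)-\lambda t}$.
\end{definition}

Brownian paths grow sublinearly, so $Z_{\mx,(n,t)}e^{g(t)}\le e^{o(t)}$ as $t\to\infty$. Hence $W_n^\lambda(\mx)$ is almost surely positive, finite and continuous in $\lambda$. The probability measure $\pi^\lambda_{n,\mx}$ is the quenched law of the free endpoint.

\begin{lemma}\label{lem:stat}
Fix $\lambda>0$.
\begin{enumerate}
\item[\rm(a)] The joint law of $(B_j)_{j\le k}$ and the ratios $W_n^\lambda(\mx)/W_n^\lambda(\my)$, for $\mx,\my$ of level at most $k+1$, is the same for all $n\ge k$.
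\item[\rm(b)] For $n\ge0$, $1/W_n^\lambda(\mo)$ is distributed as a product of $n+1$ independent $\operatorname{Gamma}(\lambda,1)$ variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:burke} with $B=B_n$ gives $W_n^\lambda(n,t)=\gamma^{-1}e^{\tilde g(t)-\lambda t}$, and $(\gamma,\tilde g)$ is independent of $(B_j)_{j<n}$. For $\mx$ of level below $n$, \eqref{last} gives $W_n^\lambda(\mx)=\int Z_{\mx,(n-1,t)}W_n^\lambda(n,t)\,dt$. So on all levels up to $n$,
\[
W_n^\lambda=\gamma^{-1}\widetilde W_{n-1}^\lambda,
\]
where $\widetilde W$ is defined like $W$ with $\tilde g$ in place of $g$. The factor $\gamma^{-1}$ cancels in ratios, which proves (a) by induction. The variable $\widetilde W^\lambda_{n-1}(\mo)$ uses $\tilde g$ only on $[0,\infty)$, so it is independent of $\gamma$. This proves (b) by induction, starting from $W^\lambda_{-1}(\mo)=1$.
\end{proof}

\section{Busemann Functions and Infinite Length Polymers}\label{sec:proof}

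Call a pair $\mx=(m,s)$, $\my=(m',s')$ \emph{ordered} if $m'\le m$ and $s'\ge s$. For an ordered pair, $n\ge m$, $t>s$ and $\lambda>0$, define the $[0,1]$-valued variables
\[
f_n(t)=\frac{Z_{\my,(n,t)}}{Z_{\mx,(n,t)}+Z_{\my,(n,t)}},\qquad
F_n^\lambda=\frac{W_n^\lambda(\my)}{W_n^\lambda(\mx)+W_n^\lambda(\my)},\qquad
M_n^\lambda=\E[F_n^\lambda\mid\mB].
\]

\begin{lemma}\label{lem:mart}
For each $\lambda>0$, $M_n^\lambda$ converges almost surely to a limit $M^\lambda$. The function $\lambda\mapsto\E[M^\lambda]$ is continuous.
\end{lemma}

\begin{proof}
Let $\F_n=\sigma(B_j:j\le n)$. Since $F_n^\lambda$ does not involve the $B_j$ with $j>n$, we have $M_n^\lambda=\E[F_n^\lambda\mid\F_n]$. By Lemma \ref{lem:stat}(a) with $k=n$,
\[
\E[M_{n+1}^\lambda\mid\F_n]=\E[F_{n+1}^\lambda\mid\F_n]=\E[F_n^\lambda\mid\F_n]=M_n^\lambda.
\]
So $(M_n^\lambda)_{n\ge m}$ is a bounded martingale. It converges, and $\E[M^\lambda]=\E[F_m^\lambda]$. The last expectation is continuous in $\lambda$ by bounded convergence.
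\end{proof}

The next theorem compares these variables with the point-to-point shares.

\begin{theorem}\label{thm:trap}
For an ordered pair, each $f_n$ is nondecreasing. If $0<a<\Psi_1(\lambda)<b$, then almost surely, as $n\to\infty$,
\[
f_n(an)-o(1)\le F_n^\lambda\le f_n(bn)+o(1)\quad\text{and}\quad
f_n(an)-o(1)\le M_n^\lambda\le f_n(bn)+o(1).
\]
\end{theorem}

Before proving it, we deduce the existence of the Busemann limit for a fixed pair of points.

\begin{proposition}\label{prop:pair}
Fix $\theta>0$ and any $\mx,\my\in\Z\times\R$, and let $\lambda=\Psi_1^{-1}(\theta)$. With probability one, for all sequences with $t_n/n\to\theta$, the limits
\[
\lim_{n\to\infty}\frac{Z_{\my,(n,t_n)}}{Z_{\mx,(n,t_n)}}\quad\text{and}\quad\lim_{n\to\infty}\frac{W_n^\lambda(\my)}{W_n^\lambda(\mx)}
\]
exist, are equal, and lie in $(0,\infty)$.
\end{proposition}

\begin{proof}[Proof, assuming Theorem \ref{thm:trap}]
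For any $\mx,\my$ there is a point $\mz$ such that the pairs $\mz,\mx$ and $\mz,\my$ are both ordered. By taking quotients we may therefore assume that $\mx,\my$ is ordered. With $a$ and $b$ ranging over the positive rationals, let
\[
\underline f=\sup_{a<\theta}\,\liminf_{n\to\infty}f_n(an),\qquad \overline f=\inf_{b>\theta}\,\limsup_{n\to\infty}f_n(bn).
\]
By monotonicity, all limit points of $f_n(t_n)$ lie in $[\underline f,\overline f]$ whenever $t_n/n\to\theta$. By Theorem \ref{thm:trap}, the same holds almost surely for $F_n^\lambda$.

Take $0<\lambda_1<\lambda<\lambda_2$ and rationals $c_1,c_2$ with $\Psi_1(\lambda_2)<c_2<\theta<c_1<\Psi_1(\lambda_1)$. Theorem \ref{thm:trap}, applied with $\lambda_2$ and with $\lambda_1$, gives almost surely
\[
M^{\lambda_2}\le\liminf_{n\to\infty}f_n(c_2n)\le\underline f\le\overline f\le\limsup_{n\to\infty}f_n(c_1n)\le M^{\lambda_1}.
\]
Thus $\E[\overline f-\underline f]\le\E[M^{\lambda_1}]-\E[M^{\lambda_2}]$, which tends to $0$ as $\lambda_1,\lambda_2\to\lambda$ by Lemma \ref{lem:mart}. Hence, almost surely, $f_n(t_n)$ and $F_n^\lambda$ converge to the common value $f=\underline f=\overline f$.

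By Lemma \ref{lem:stat}(a) the law of $F_n^\lambda$ does not depend on $n$. So $f$ has the law of $F_m^\lambda$, and $0<f<1$ almost surely. Both ratios in the statement converge to $f/(1-f)$.
\end{proof}

\subsection{Monotonicity Lemma}

The first assertion of Theorem \ref{thm:trap} follows from a lemma that holds in every continuous environment.

\begin{lemma}\label{lem:mono}
Let $\mx=(m,s)$, $\my=(m',s')$ be ordered and let $n\ge m$. Then $R_n(t)=Z_{\my,(n,t)}/Z_{\mx,(n,t)}$ is nondecreasing on $(s,\infty)$.
\end{lemma}

\begin{proof}
We have $R_m(t)=e^{-B_m(s,s')}\1{t\ge s'}$ if $m'=m$, and $R_m(t)=\int_{-\infty}^tZ_{\my,(m-1,u)}e^{-B_m(s,u)}\,du$ if $m'<m$. Both are nondecreasing. For $n\ge m$, \eqref{last} gives
\[
R_{n+1}(t)=\frac{\int_s^tR_n(u)\,\omega(u)\,du}{\int_s^t\omega(u)\,du},\qquad\text{where }\ \omega(u)=Z_{\mx,(n,u)}\,e^{-B_{n+1}(u)}>0.
\]
A running weighted average of a nondecreasing function is nondecreasing, so the lemma follows by induction.
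\end{proof}

\subsection{Proof of Theorem \ref{thm:trap}}

We first show that the free endpoint has velocity $\Psi_1(\lambda)$.

\begin{lemma}\label{lem:end}
If $0<a<\Psi_1(\lambda)<b$ and $\mx=(m,s)$, then $\sum_{n\ge m}\E\bigl[\pi^\lambda_{n,\mx}(\R\setminus[an,bn])\bigr]<\infty$.
\end{lemma}

\begin{proof}
In law, $\pi^\lambda_{n,\mx}$ is $\pi^\lambda_{n-m,\mo}$ translated by $s$. After moving $a$ and $b$ slightly towards $\Psi_1(\lambda)$, we may thus assume $\mx=\mo$. The logarithm of a $\operatorname{Gamma}(\mu,1)$ variable has mean $\Psi_0(\mu)$ and a finite moment generating function near $0$. By Lemma \ref{lem:stat}(b) and Chernoff's bound, for any $\mu,\varepsilon>0$,
\begin{equation}\label{chernoff}
|\log W_n^\mu(\mo)+n\Psi_0(\mu)|\le\varepsilon n
\end{equation}
outside an event whose probability is exponentially small in $n$.

Since $b>\Psi_1(\lambda)$, we can choose $\delta\in(0,\lambda)$ so small that $c=\delta b-\Psi_0(\lambda)+\Psi_0(\lambda-\delta)>0$. Suppose \eqref{chernoff} holds with $\varepsilon=c/3$ for both $\mu=\lambda$ and $\mu=\lambda-\delta$. Then the bound $\1{t>bn}\le e^{\delta(t-bn)}$ gives
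\[
\pi^\lambda_{n,\mo}\bigl((bn,\infty)\bigr)\le e^{-\delta bn}\,\frac{W_n^{\lambda-\delta}(\mo)}{W_n^\lambda(\mo)}\le e^{-cn/3}.
\]
The left side never exceeds $1$, so its expectation is exponentially small. For $(-\infty,an)$, repeat the argument with $a$ in place of $b$ and a small $\delta<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
The function $f_n=R_n/(1+R_n)$ is nondecreasing by Lemma \ref{lem:mono}. Consider the probability measure on $(s,\infty)$ given by
\[
\nu_n(dt)=\frac{\bigl(Z_{\mx,(n,t)}+Z_{\my,(n,t)}\bigr)\,e^{g(t)-\lambda t}}{W_n^\lambda(\mx)+W_n^\lambda(\my)}\,dt .
\]
Then $F_n^\lambda=\int f_n\,d\nu_n$. Put $\varepsilon_n=\nu_n(\R\setminus[an,bn])$. Since $f_n$ is nondecreasing with values in $[0,1]$, once $an>s$ we have
\[
f_n(an)-\varepsilon_n\le F_n^\lambda\le f_n(bn)+\varepsilon_n.
\]
As $f_n$ is determined by $\mB$, conditioning on $\mB$ gives the same inequalities for $M_n^\lambda$, with error $\E[\varepsilon_n\mid\mB]$. Finally, $\nu_n$ is a convex combination of $\pi^\lambda_{n,\mx}$ and $\pi^\lambda_{n,\my}$, so $\sum_n\E[\varepsilon_n]<\infty$ by Lemma \ref{lem:end}. Both errors therefore tend to $0$ almost surely.
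\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: Convergence at All Starting Points}

From now on $\lambda=\Psi_1^{-1}(\theta)$. For a sequence with $t_n/n\to\theta$ and large $n$, write $h_n(\mx)=Z_{\mx,(n,t_n)}/Z_{\mo,(n,t_n)}$. By Proposition \ref{prop:pair} there is an event of probability one on which, for every $\mx\in\Z\times\mathbb Q$, $h_n(\mx)$ has a limit in $(0,\infty)$ that does not depend on the sequence. We work on this event.

Let $H_{n,k}(u)=e^{B_k(u)}h_n(k,u)$. For $k<n$ and $u<v$, \eqref{first} gives
\begin{equation}\label{H}
H_{n,k}(u)-H_{n,k}(v)=\int_u^ve^{B_k(r)}h_n(k+1,r)\,dr.
\end{equation}
So $H_{n,k}$ is nonincreasing. As it converges at the rationals, it is bounded on compact sets, uniformly in large $n$. This holds on level $k+1$ too, so by \eqref{H} the functions $H_{n,k}$ are uniformly Lipschitz on compact sets. They therefore converge locally uniformly. The limit is continuous and is determined by its values at the rationals, and by monotonicity it is positive.

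Thus $h_n$ converges locally uniformly on $\Z\times\R$ to a positive continuous function $h$ that does not depend on the sequence. This proves part (a), with
\[
\Bus(\mx,\my)=\log h(\mx)-\log h(\my).
\]

\begin{remark}\label{rk:law}
By Proposition \ref{prop:pair} and Lemma \ref{lem:stat}(a), for $\mx,\my$ of level at most $k+1$,
\begin{equation}\label{law}
\Bigl(\frac{h(\my)}{h(\mx)},\,(B_j)_{j\le k}\Bigr)\ \overset{d}{=}\ \Bigl(\frac{W_k^\lambda(\my)}{W_k^\lambda(\mx)},\,(B_j)_{j\le k}\Bigr),
\end{equation}
and the same holds jointly for finitely many pairs. In particular, $e^{\Bus((1,0),\mo)}\sim\operatorname{Gamma}(\lambda,1)$, and $t\mapsto\Bus((0,t),\mo)$ is a Brownian motion with drift $-\lambda$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}: Convergence of the Path Measures}

The rates in part (b) are $q(k,u)=h(k+1,u)/h(k,u)$. Let $Q^\theta_{\mx}$ be the law of the jump times of the chain with these rates, started at $\mx=(m,s)$. For the moment we allow the jump times to be infinite or to accumulate.

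Letting $n\to\infty$ in \eqref{H} shows that $u\mapsto\log\bigl(e^{B_k(u)}h(k,u)\bigr)$ has derivative $-q(k,u)$. So if the chain is on level $k$ at time $u$, its next jump time has density
\[
q(k,v)\exp\Bigl\{-\int_u^vq(k,r)\,dr\Bigr\}=e^{B_k(u,v)}\,\frac{h(k+1,v)}{h(k,u)},\qquad v>u.
\]
The product of these densities telescopes. On $\{\tau_k<\infty\}$, the vector $(\tau_m,\dots,\tau_k)$ therefore has density
\begin{equation}\label{density}
\exp\Bigl\{\sum_{j=m}^kB_j(s_{j-1},s_j)\Bigr\}\,\frac{h(k+1,s_k)}{h(\mx)},\qquad s=s_{m-1}<s_m<\dots<s_k.
\end{equation}
Integrate out $s_m,\dots,s_{k-1}$, and apply \eqref{law} with $\my=(k+1,t)$. For every Borel set $A\subset\R$ we get
\[
\E\bigl[Q^\theta_{\mx}(\tau_k\in A)\bigr]=\int_A\E\Bigl[Z_{\mx,(k,t)}\,\frac{h(k+1,t)}{h(\mx)}\Bigr]dt
=\int_A\E\Bigl[Z_{\mx,(k,t)}\,\frac{e^{g(t)-\lambda t}}{W_k^\lambda(\mx)}\Bigr]dt=\E\bigl[\pi^\lambda_{k,\mx}(A)\bigr].
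\]
The choice $A=\R$ shows that \eqref{density} is almost surely a probability density, for every $k\ge m$. Lemma \ref{lem:end} and the Borel-Cantelli lemma show that, for almost every $\mB$, we have $\tau_k/k\to\Psi_1(\lambda)=\theta$ almost surely under $Q^\theta_{\mx}$. In particular the chain does not explode. None of these null sets involves the sequence $t_n$.

Now let $t_n/n\to\theta$. For large $n>k$, the density of $(\tau_m,\dots,\tau_k)$ under $Q^{\mB}_{\mx,(n,t_n)}$ is \eqref{density} with $h_n$ in place of $h$. These densities converge pointwise to a probability density. By Scheff\'e's lemma, the total variation distance $d_{n,k}$ between the two laws of $(\tau_m,\dots,\tau_k)$ tends to $0$ as $n\to\infty$. For any $T>s$, the finite and the infinite path can thus be coupled to agree on $[s,T]$ except with probability at most
\[
d_{n,k}+Q^\theta_{\mx}(\tau_k\le T).
\]
Letting $n\to\infty$ and then $k\to\infty$ gives convergence in total variation on $[s,T]$. The Skorohod distance between two paths that agree on $[s,T]$ is at most $e^{-(T-s)}$, so weak convergence on $\mathcal D[s,\infty)$ follows. This proves part (b).\qed

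\end{document}
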